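\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\triangleright}
\newcommand{\HYB}{H_{\mathrm{YB}}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\title{Yang-Baxter deformations of biracks}
\author{Claude}
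\date{Autonomous unpublished manuscript}
\keywords{Yang-Baxter operator, birack, r-matrix, deformation theory, Yang-Baxter cohomology}

\begin{document}

\begin{abstract}
A birack is a bijective non-degenerate set-theoretic solution of the Yang-Baxter equation. Eisermann classified the linear deformations of those solutions that come from racks, and asked about the others. We treat all biracks with finite permutation group $\Gamma$. Over any complete ring, their deformations reduce to quasi-diagonal ones. If $|\Gamma|$ is invertible, they are classified by invariant r-matrices, and the Yang-Baxter cohomology consists of the entropic cochains in every degree. We also determine which finite biracks are rigid. For finite racks we express the cohomology through rack homology in every characteristic, and we give a necessary and sufficient condition for it to be entropic.
\end{abstract}

\maketitle

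\section*{Introduction}

M.\,Eisermann \cite{E05} classified the formal deformations of the Yang-Baxter operator attached to a rack $Q$. If the order of $\Inn(Q)$ is invertible in the ground ring, then each deformation is equivalent to an \emph{entropic} one, and entropic deformations are r-matrices. His article leaves three questions open:
\begin{itemize}
\item Is the Yang-Baxter cohomology also entropic in degrees $n>2$?
\item What happens when $|\Inn(Q)|$ is not invertible?
\item Is there a similar theory for set-theoretic solutions other than racks?
\end{itemize}
The sequel \cite{E14} addresses the second question by reducing, over any complete ring, to \emph{quasi-diagonal} deformations of the rack. Here we take up all three.

\subsection*{Outline of results}

We extend the main theorems of both articles to every birack with finite permutation group $\Gamma$, and to all cohomological degrees. We also determine when two of the resulting normal forms are equivalent. If $|\Gamma|$ is invertible, this gives a bijection between classes of deformations and classes of invariant r-matrices. Two consequences are a rigidity criterion valid in every characteristic, and a formula for the Betti numbers of all finite biracks.

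We then examine the hypotheses. For finite racks, invertibility of $|\Inn(Q)|$ is stronger than necessary. The cohomology is entropic over a field precisely when certain stabilizers have the same cohomology as the structure group. For connected quandles we obtain the exact hypothesis under which the classification of complete deformations holds. Two counterexamples show that neither non-degeneracy nor finiteness of $\Gamma$ can be omitted.

\subsection*{How this paper is organized}

Section \ref{sec:results} gives the definitions, states the theorems, and discusses examples and related work. Section \ref{sec:cover} constructs a covering of the Yang-Baxter complex, which Section \ref{sec:cohomology} uses to calculate the cohomology. Section \ref{sec:complete} deals with complete deformations and rigidity, and Section \ref{sec:modular} with the modular case. Section \ref{sec:closing} contains the counterexamples and what remains open.

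\section{Basic notions and statement of results}\label{sec:results}

\subsection{Yang-Baxter deformations and cohomology}

Let $X$ be a non-empty set and $c$ a bijection of $X^2$ with $c_1c_2c_1=c_2c_1c_2$, where $c_i$ acts on positions $i,i+1$ of a word. Let $\A$ be a commutative ring, complete with respect to an ideal $\m$.

For an abelian group $U$, let $C^n(U)$ be the group of matrices $f[x;y]\in U$, indexed by $x,y\in X^n$, such that for each $x$ only finitely many entries are non-zero. We identify $f\in C^n(\A)$ with the operator $x\mapsto\sum_y f[x;y]\,y$. For operators over $\A$ we require finiteness only modulo each power of $\m$, so that $\m$-adic limits exist. This makes no difference if $X$ is finite or $\m$ is nilpotent. All identity operators are denoted by $\I$, and $\tau$ is the transposition.

A \emph{deformation} of $c$ is a solution $cf$ of the braid relation with $f\in C^2(\A)$ and $f\equiv\I\bmod\m$. An \emph{equivalence} is a conjugation by $\alpha\otimes\alpha$, where $\alpha\in C^1(\A)$ and $\alpha\equiv\I\bmod\m$. The operator $c$ is \emph{rigid} if all its deformations are equivalent to scalar multiples of $c$. An \emph{r-matrix} is an invertible solution of $F_{12}F_{13}F_{23}=F_{23}F_{13}F_{12}$.

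Following \cite{E05}, for $f\in C^n(U)$ and $0\le i\le n$ we set
\[
d_i^+f=(c_n\cdots c_{i+1})^{-1}(f\otimes\I)(c_n\cdots c_{i+1}),\qquad
d_i^-f=(c_1\cdots c_i)^{-1}(\I\otimes f)(c_1\cdots c_i),
\]
as well as $d_i=d_i^+-d_i^-$ and $d=\sum(-1)^id_i$. This defines a complex with cocycles $Z^n$, coboundaries $B^n$ and cohomology $\HYB^n(c;U)$. In degree $0$ we have $C^0(U)=U$ and $d=0$. A cochain is \emph{entropic} if $d_if=0$ for all $i$. Entropic $n$-cochains form a subgroup $E^n\subset Z^n$.

The diagonal matrices form a subcomplex. Its cohomology $H^n(X;U)$ is the set-theoretic cohomology of \cite{CES}, and we write $H_n(X)$ for the corresponding integral homology.

\subsection{Biracks and derived racks}

Write $c(x,y)=(x\la y,\,x^y)$. We call $X$ a \emph{birack} if all the maps $\lambda_x\colon y\mapsto x\la y$ and $\rho_y\colon x\mapsto x^y$ are bijective. \emph{Racks} are the biracks with $\lambda_x=\id$ for all $x$. The \emph{permutation group} is
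\[
\Gamma=\langle\,\bar x=(\lambda_x,\rho_x^{-1})\mid x\in X\,\rangle\subset\Sym(X)\times\Sym(X).
\]
It acts on $X$ from the left by $g\la z$ and from the right by $z^g$. For a word $x\in X^n$ we put $\bar x=\bar x_1\cdots\bar x_n$. For a rack, $\Gamma$ is the inner automorphism group.

\emph{Until Section \ref{sec:closing}, $X$ is a birack and $\Gamma$ is finite.} The set $X$ may be infinite.

The \emph{derived rack} $Q$ is the set $X$ with the operation $*$ defined by
\[
x*(x\la y)=(x\la y)\la x^y .
\]
Its operator is $c_Q(a,b)=(b,a*b)$, and the maps $a\mapsto a*b$ generate $\Inn(Q)$. We write $a\equiv b$ if $w*a=w*b$ for all $w$. The rack $Q$ is \emph{faithful} if $\equiv$ is equality, \emph{connected} if $\Inn(Q)$ is transitive, and a \emph{quandle} if $a*a=a$ for all $a$.

For $g\in\Gamma$, the \emph{guitar map} $J_g\colon X^n\to Q^n$ is the bijection
\[
J_g(x)_i=(g\,\bar x_1\cdots\bar x_{i-1})\la x_i .
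\]
We put $J=J_1$ and $f^J=JfJ^{-1}$. If $X$ is a rack, then $Q=X$ and $J=\id$.

\subsection{Quasi-diagonal and entropic maps}

\begin{definition}
For $x,y\in X^n$, write $x\approx y$ if $\bar x=\bar y$ and $J(x)_i\equiv J(y)_i$ for all $i$. A cochain $f$ is \emph{quasi-diagonal} if $f[x;y]=0$ unless $x\approx y$. These cochains form a subgroup $\Delta^n\subset C^n$. A deformation $cf$ is called quasi-diagonal, or entropic, if $f$ is.
\end{definition}

For racks this is the definition of \cite{E05}.

\begin{proposition}[proved in \S\ref{sub:entropic}]\label{prop:entropic}
A cochain $f\in C^n(U)$ is entropic if and only if it is quasi-diagonal and $f^J$ commutes with two actions on $Q^n$: the factorwise action of $\Inn(Q)^n$, and the diagonal left action of $\Gamma$.
\end{proposition}

\subsection{Yang-Baxter deformations of biracks}

\begin{theorem}[proved in Section \ref{sec:cohomology}]\label{thm:cohomology}
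Let $U$ be an abelian group.
\begin{enumerate}
\item The complex $C^*(U)$ is the direct sum of $\Delta^*(U)$ and an acyclic complex.
\item If $|\Gamma|$ acts invertibly on $U$, then $Z^n=E^n\oplus B^n$ for every $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[proved in Section \ref{sec:complete}]\label{thm:complete}
Let $\A$ be complete with respect to $\m$.
\begin{enumerate}
\item Every deformation of $c$ is equivalent to a quasi-diagonal one. Every equivalence between quasi-diagonal deformations is given by a quasi-diagonal $\alpha$.
\item If $|\Gamma|$ is invertible in $\A$, then the same holds with ``entropic'' in place of ``quasi-diagonal''.
\item For entropic $f\equiv\I\bmod\m$, the operator $cf$ satisfies the braid relation if and only if $f^J$ is an r-matrix. An entropic equivalence $\alpha$ acts by conjugating $f^J$ with $\alpha\otimes\alpha$.
\end{enumerate}
\end{theorem}

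Thus, if $|\Gamma|$ is invertible, the classes of deformations of $c$ correspond bijectively to the r-matrices $F\equiv\I\bmod\m$ with the symmetries of Proposition \ref{prop:entropic}, modulo entropic changes of basis $\alpha\equiv\I\bmod\m$.

\begin{theorem}[proved in \S\ref{sub:rigid}]\label{thm:rigid}
Let $X$ be finite and $\m\ne0$. Then $c$ is rigid over $\A$ if and only if $Q$ is connected and faithful and every class in $H^2(X;1+\m)$ contains a constant cocycle.

The last condition follows from the first two if $|\Gamma|$ is invertible in $\A$. It also follows if $X$ is a rack and the group $1+\m$ is torsion-free.
\end{theorem}

In particular, a finite rack is rigid over $\K[[h]]$ if and only if it is connected and faithful, whatever the characteristic of the field $\K$.

For the modular case we use the following notation:
\[
G=\langle\,Q\mid ab=b\,(a*b)\,\rangle,\qquad
P=\{(a,b)\in Q^2\mid a\equiv b\},\qquad N=\{(a,b)\in P\mid a\ne b\}.
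\]
We identify $Q$ with the diagonal, so that $P=Q\sqcup N$. The structure group $G$ acts on $P$, with stabilizers $G_p$. For a $G$-set $M$, let $R(M)$ be the rack chain complex with coefficients in $M$ (see \S\ref{sub:tensor}). Given a field $\K$, let $h_M(t)=\sum_n\dim H_n(R(M);\K)\,t^n$.

\begin{theorem}[proved in Section \ref{sec:modular}]\label{thm:modular}
Let $X=Q$ be a finite rack. For every field $\K$ and every abelian group $U$,
\begin{gather*}
\sum_{n\ge0}\dim\HYB^n(c;\K)\,t^n=\frac{h_{\pt}(t)}{1-t\,h_N(t)},\\
\HYB^2(c;U)\cong\bigoplus_{p\in P/G}\Hom(G_p,U)\ \oplus\ \Map(P/G\times N/G,\,U).
\end{gather*}
\end{theorem}

The first formula comes from a decomposition that holds for all finite biracks (Proposition \ref{prop:tensor}).

\begin{theorem}[proved in \S\ref{sub:criterion}]\label{thm:criterion}
Let $X=Q$ be a finite rack and $\K$ a field. Consider the restriction maps $r_p^n\colon H^n(G;\K)\to H^n(G_p;\K)$ for $p\in P$.
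\begin{enumerate}
\item Let $j\ge1$. The map $E^n(\K)\to\HYB^n(c;\K)$ is bijective for $n\le j$ and injective for $n=j+1$ if and only if all $r_p^n$ are bijective for $n<j$ and injective for $n=j$. In particular, $Z^n=E^n\oplus B^n$ holds for all $n$ if and only if all $r^n_p$ are bijective.
\item If all $r_p^1$ are bijective and all $r_p^2$ are injective, then the conclusion of Theorem \ref{thm:complete}(2) holds whenever $\A/\m=\K$.
\item Suppose that $Q$ is a connected quandle. Then every deformation over every complete ring with $\A/\m=\K$ is equivalent to an entropic one if and only if all $r_p^1$ are bijective.
\end{enumerate}
\end{theorem}

\subsection{Applications and examples}

The diagonal part of Theorem \ref{thm:cohomology}(2), with $U=\Q$, gives the following.

\begin{corollary}\label{cor:betti}
For a finite birack, the rank of $H_n(X)$ is the number of orbits of $\Gamma$ on $(Q/\Inn(Q))^n$. \qed
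\end{corollary}

\begin{example}
If $c^2=\id$, then $a*b=a$ for all $a,b$. A finite involutive solution with $|X|>1$ is therefore never rigid. Its $n$th Betti number is the number of $\Gamma$-orbits on $X^n$ for the diagonal left action. For finite involutive biracks this answers the question of Lebed and Vendramin about the meaning of these numbers \cite[Question 9.18]{LV}.

For instance, let $c(x,y)=(\sigma y,\sigma^{-1}x)$ for a permutation $\sigma$ of finite order. Over $\Q[[h]]$, the deformations of $c$ correspond to the r-matrices that commute with $\sigma\otimes\sigma$.
\end{example}

\begin{example}
For the three reflections in the dihedral group of order $6$, we have $P=Q$, $G=\Z/3\rtimes\Z$ and $G_p=\Z$. All restriction maps are bijective in characteristic $2$, although $|\Inn(Q)|=6$.

For the four reflections in the dihedral group of order $8$, we have $|P/G|=4$, $|N/G|=2$ and $G_p\cong\Z^2\times\Z/2$. Hence $\HYB^2(c;\K)$ has dimension $20$ in characteristic $2$. In all other characteristics it has dimension $16$, the number of parameters found in \cite{E05}.
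\end{example}

\subsection{Related work}

\begin{itemize}
\item For racks, Proposition \ref{prop:entropic}, the case $n=2$ of Theorem \ref{thm:cohomology}(2), the existence statement in Theorem \ref{thm:complete}(2), and the r-matrix criterion are due to Eisermann \cite{E05}. The quasi-diagonal reduction for racks is the main result of \cite{E14}, and Lemma \ref{lem:depth} adapts its method.

\item For racks, Corollary \ref{cor:betti} and the diagonal part of Theorem \ref{thm:modular} in degree $2$ are due to Etingof and Gra\~na \cite{EG}. Our averaging argument extends theirs. The Betti numbers of cyclic biquandles were found in \cite{LWY}. Lebed \cite{Le} posed the problem of relating the cohomology of a solution to that of its derived rack.

\item The derived rack and the guitar map come from \cite{ESS,LYZ,So,LV}. The facts in \S\ref{sub:guitar} are known, and we reprove them in the form we need. The group $\Lambda$ constructed there is the additive group of the permutation skew brace, cf.\ \cite{Ba}.

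\item The tensor product formula in \S\ref{sub:tensor} is modelled on the differential bialgebra of \cite{CFLM}. The homotopy in Step 3 of \S\ref{sub:criterion} expresses Clauwens' monoid structure \cite{Cl}. Nosaka \cite{No} studies the rack homology of a connected quandle by comparing its inner group with a point stabilizer, which is close in spirit to the diagonal part of Theorem \ref{thm:criterion}(1). Saki and Faghihi \cite{SF} bound the torsion in this homology. These works concern rack homology, that is, diagonal cochains.
\end{itemize}

\section{The guitar map and a covering complex}\label{sec:cover}

\subsection{Guitar coordinates}\label{sub:guitar}

The braid relation is equivalent to the two identities
\begin{equation}\label{eq:braid}
\bar x\,\bar y=\overline{x\la y}\;\overline{x^y},\qquad
(x\la y)^{x^y\la z}=x^{y\la z}\la y^z .
\end{equation}
In particular, the element $\bar x$ of a word is not changed by the $c_i$.

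\begin{lemma}\label{lem:guitar}
The operation $*$ defines a rack on which $\Gamma$ acts from the left by automorphisms, and $J_gc_i=(c_Q)_iJ_g$. The map $T(x)=\bar x^{-1}\la x$ is a bijection of $X$.
\end{lemma}

\begin{proof}
Put $u=x\la(y\la z)=(x\la y)\la(x^y\la z)$ and apply $\lambda_u$ to the second identity in \eqref{eq:braid}. The left side becomes $(x\la y)*u$. By the first identity, the right side becomes $x\la((y\la z)\la y^z)=x\la(y*(y\la z))$. Hence $\lambda_x$ preserves $*$.

The map $c_i$ changes only the entries $i$ and $i+1$ of $J_g(x)$. By the definition of $*$ and its equivariance, it changes them by $c_Q$. So $c_Q$ is a bijective solution, which means that $Q$ is a rack.

If $t=T(x)$, then $x\la t=x$, so $x*x=x\la x^t$. Applying $\bar x^{-1}$ gives $t*t=x^t$, so $t$ determines $x$. Thus $T$ is injective. It preserves each of the finite left orbits of $\Gamma$, so it is bijective.
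\end{proof}

We record that
\begin{equation}\label{eq:last}
J_g(x)_n=(g\bar x)\la T(x_n)\qquad\text{for }x\in X^n .
\end{equation}
For $g\in\Gamma$ and $a\in Q$, define $g*a=g\,\overline{g^{-1}\la a}$. Let $[a]$ be the map $v\mapsto v*a$ of $\Gamma\sqcup Q$, written on the right. For a word $a$, put $[a]=[a_1]\cdots[a_n]$. Then
\begin{equation}\label{eq:sum}
g*[J_g(x)]=g\bar x,\qquad \gamma(g*a)=(\gamma g)*(\gamma\la a)\quad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:Lambda}
The maps $[a]$ are permutations and satisfy $[a][b]=[b][a*b]$. The group $\Lambda$ that they generate acts simply transitively on $\Gamma$.
\end{lemma}

\begin{proof}
If $g*a=g'$, then $g'=g\bar u$ with $a=g'\la T(u)$. So $g'$ and $a$ determine $u$ and $g$, and $[a]$ is a permutation. The relation holds on $Q$ by self-distributivity, and on $\Gamma$ by \eqref{eq:sum} and Lemma \ref{lem:guitar}. Transitivity follows from \eqref{eq:sum}.

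Suppose that $g*[a]=g$ for a word $a=J_g(x)$, so that $\bar x=1$. Given $w\in Q$, choose $u$ with $g\la T(u)=w$. Then $J_{g\bar u^{-1}}(ux)=wa$. Moving the first letter to the right end by the $c_i$ turns $u$ into $u^{\bar x}=u$. By \eqref{eq:last} its guitar coordinate is again $w$, and by Lemma \ref{lem:guitar} this coordinate is $w*[a]$. Thus $[a]$ fixes $Q$ pointwise. It therefore commutes with $\Lambda$, and by transitivity it also fixes $\Gamma$ pointwise.

Since $\Gamma$ is finite, it follows that each generator has finite order. So every element of $\Lambda$ has the form $[a]$ for a word $a$, and stabilizers are trivial.
\end{proof}

Consequently $|\Lambda|=|\Gamma|$, and $\Inn(Q)$ is a quotient of $\Lambda$. Moreover, $\bar x=\bar y$ holds if and only if $[J_gx]=[J_gy]$.

\subsection{The covering complex}

An \emph{$n$-cell} is a triple $(g;x,y)\in\Gamma\times X^n\times X^n$. For $1\le i\le n$, move the $i$th letter to one end or the other:
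\[
c_{n-1}\cdots c_i(x)=x^+r,\quad c_{n-1}\cdots c_i(y)=y^+r',\quad
c_1\cdots c_{i-1}(x)=l\,x^-,\quad c_1\cdots c_{i-1}(y)=l'y^- .
\]
Here $r,r',l,l'$ are letters. With Kronecker's $\delta$, define
\[
\partial_i^+(g;x,y)=\delta(r,r')\,(g;x^+,y^+),\qquad
\partial_i^-(g;x,y)=\delta(l,l')\,(g\bar l;x^-,y^-),
\]
and put $\partial_i=\partial_i^+-\partial_i^-$ and $\partial=\sum(-1)^{i-1}\partial_i$.

For $i<j$ we have $\partial_i^\epsilon\partial_j^\eta=\partial_{j-1}^\eta\partial_i^\epsilon$. Indeed, if the two letters leave at opposite ends, both sides are computed by the same braid. If they leave at the same end, the braids differ by one crossing of these two letters. This crossing affects neither their product in $\Gamma$ nor the condition that they agree for $x$ and $y$. Hence $\partial^2=0$.

Let $\tilde C^n=\Map(\Gamma,C^n(U))$, viewed as a group of functions on $n$-cells, with $d_{i-1}$ the transpose of $\partial_i$. The group $\Gamma$ acts on cells by left multiplication on $g$, and the complex of invariants $(\tilde C^*)^\Gamma$ is $C^*(U)$.

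The \emph{defect} of a cell is $g\bar x\bar y^{-1}g^{-1}\in\Gamma$. Non-zero faces have the same defect as the cell, so the complex splits according to the defect.

In defect $1$ we write cells as $(g;a,b)$, using the coordinates $a=J_g(x)$ and $b=J_g(y)$. They satisfy $[a]=[b]$. By Lemma \ref{lem:guitar}, the faces become
\begin{equation}\label{eq:faces}
\begin{aligned}
\partial_i^+(g;a,b)&=\delta\bigl(a_i*[a_{>i}],\,b_i*[b_{>i}]\bigr)\,(g;\,a_{<i}\,a_{>i},\;b_{<i}\,b_{>i}),\\
\partial_i^-(g;a,b)&=\delta(a_i,b_i)\,\bigl(g*a_i;\,(a_{<i}*a_i)\,a_{>i},\;(b_{<i}*b_i)\,b_{>i}\bigr).
\end{aligned}
\end{equation}
For the first Kronecker symbol we have used \eqref{eq:last}: since $g\bar x=g\bar y$, the last letters agree exactly when their guitar coordinates do.

A cell is \emph{quasi-diagonal} if $x\approx y$. Equivalently, it has defect $1$ and $a_i\equiv b_i$ for all $i$.

\section{Yang-Baxter cohomology of biracks}\label{sec:cohomology}

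The homotopies in this section insert into a cell one pair of letters, taken from a finite set. Their transposes therefore respect the finiteness condition on cochains.

\subsection{Cells of non-trivial defect}

\begin{lemma}\label{lem:defect}
The cells of a given defect $\gamma\ne1$ span a contractible complex.
\end{lemma}

\begin{proof}
Fix $z\in X$ with $\gamma\la z\ne z$ or $z^\gamma\ne z$.

Suppose first that $\gamma\la z\ne z$. Set
\[
s(g;x,y)=(g;xu,yu),\qquad u=(g\bar y)^{-1}\la z .
\]
This cell has defect $\gamma$, and $\partial_{n+1}^+s=\id$. We have $\partial^-_{n+1}s=0$, because the two letters arriving on the left are $g^{-1}\gamma\la z$ and $g^{-1}\la z$.

Let $i\le n$. The face $\partial_i^-$ preserves $g\bar y$, so it commutes with $s$. For $\partial_i^+$, the letters $r,r'$ must also cross $u$, and $r^u=r'^u$ if and only if $r=r'$. In that case $u$ becomes $r\la u=(g\,\overline{y^+})^{-1}\la z$. So $\partial_i^+$ commutes with $s$ too, and $\partial s-s\partial=(-1)^n\id$.

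Suppose now that $z^\gamma\ne z$. Set
\[
s(g;x,y)=(g\bar u^{-1};ux,uy),\qquad u=z^g .
\]
Again the defect is $\gamma$, and $\partial_1^-s=\id$. We have $\partial_1^+s=0$, because the letters arriving on the right are $z^{\gamma g\bar y}$ and $z^{g\bar y}$. Clearly $\partial_{i+1}^+s=s\partial_i^+$.

For $\partial_{i+1}^-$, the letters $l,l'$ must cross $u$, and $u\la l=u\la l'$ if and only if $l=l'$. In that case $u$ becomes $u^l=z^{g\bar l}$. By \eqref{eq:braid}, the first component becomes $g\bar u^{-1}\,\overline{u\la l}=g\bar l\,(\overline{u^l})^{-1}$. Thus $\partial_{i+1}^-s=s\partial_i^-$, and $\partial s+s\partial=-\id$.
\end{proof}

\subsection{Reduction to quasi-diagonal cochains}

By \eqref{eq:faces}, the non-zero faces of a quasi-diagonal cell are quasi-diagonal.

\begin{lemma}\label{lem:depth}
The cells of defect $1$ that are not quasi-diagonal span a subcomplex. The corresponding summand of $\tilde C^*$ is acyclic.
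\end{lemma}

\begin{proof}
Let $k$ be the last index with $a_k\not\equiv b_k$, and call $n-k$ the \emph{depth} of the cell. Both faces $\partial_k^\pm$ vanish, since $a_k\ne b_k$ and since $[a_{>k}]$ and $[b_{>k}]$ act identically on $Q$. The other faces are zero or not quasi-diagonal. Those with $i>k$ lower the depth, and those with $i<k$ preserve it. So we have a subcomplex with a filtration that is finite in each degree. On the graded pieces the boundary is $\sum_{i<k}(-1)^{i-1}\partial_i$.

Choose $u\ne v$ with $u*a_k=v*b_k=:w$, depending only on the images of $a_k$ and $b_k$ in $\Inn(Q)$. Define
\[
s(g;a,b)=(g;\,a_{<k}\,u\,a_{\ge k},\;b_{<k}\,v\,b_{\ge k}),\qquad w'=w*[a_{>k}]=w*[b_{>k}].
\]
The two new words have products $[a][w']$ and $[b][w']$ in $\Lambda$. So this is a cell of defect $1$, and it has the same depth. We have $\partial_k^+s=\id$ and $\partial_k^-s=0$.

Faces with $i<k$ do not alter $a_k$ or $b_k$. The insertion changes the Kronecker symbol in $\partial_i^+$ only by applying $[w']$ to both arguments. These faces therefore commute with $s$. On the graded piece we get $\partial s-s\partial=(-1)^{k-1}\id$.
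\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}(1)]
Let $O^n\subset C^n$ consist of the cochains that vanish whenever $x\approx y$. By the two lemmas, $\tilde C^*$ is the direct sum of the subcomplex $\tilde\Delta^*=\Map(\Gamma,\Delta^*)$ and the acyclic subcomplex $\Map(\Gamma,O^*)$. The latter is bounded below and consists of coinduced $\Gamma$-modules, which have no higher group cohomology. By dimension shifting, its complex of invariants $O^*$ is acyclic too.
\end{proof}

\subsection{Characterization of entropic maps}\label{sub:entropic}

Write a quasi-diagonal cell as $(g;p_1,\dots,p_n)$ with $p_i=(a_i,b_i)\in P$. Define the \emph{charge} of $p=(a,b)\in P$ to be $\chi(p)=[a]^{-1}[b]$. It acts trivially on $Q$, so it is central in $\Lambda$, and $\chi$ is constant on $\Lambda$-orbits. The condition $[a]=[b]$ on words now says that the cell is \emph{neutral}: $\prod_i\chi(p_i)=1$.

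By \eqref{eq:faces}, $\partial_i$ vanishes on such a cell if $p_i\in N$. If $p_i=z\in Q$, then
\begin{equation}\label{eq:qd}
\partial_i(g;p)=(g;\,p_{<i},\,p_{>i})-(g*z;\,p_{<i}*z,\,p_{>i}).
\end{equation}
For $0\le k\le n$, let $\Lambda_k$ denote $\Lambda$ acting simultaneously on $g,p_1,\dots,p_k$ and fixing the other entries. By \eqref{eq:qd}, a cochain in $\tilde\Delta^n$ is killed by $d_k$ if and only if it is $\Lambda_k$-invariant.

\begin{proof}[Proof of Proposition \ref{prop:entropic}]
The proofs of Lemmas \ref{lem:defect} and \ref{lem:depth} exhibit each cell $e$ that is not quasi-diagonal as $\pm\partial_i(se)$ for some $i$. Hence entropic cochains are quasi-diagonal.

A quasi-diagonal $f$ is entropic if and only if its lift
\[
\tilde f(g;a,b)=f^J[g^{-1}\la a;\,g^{-1}\la b]
\]
is invariant under $\Lambda_0,\dots,\Lambda_n$. These groups generate the entrywise action of $\Lambda^{n+1}$. Since $\Lambda$ is transitive on $\Gamma$, the condition says that $\tilde f$ is independent of $g$ and invariant under $\Inn(Q)^n$.
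\end{proof}

\subsection{Averaging in all degrees}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}(2)]
Let $\Pi_k$ be the average over $\Lambda_k$ on $\tilde\Delta^n$. Since $\Lambda_j$ normalizes $\Lambda_k$ for $j\ge k$, these projectors commute. The identity is thus the sum of the orthogonal idempotents
\[
\Pi_0\Pi_1\cdots\Pi_n\qquad\text{and}\qquad q_t=(1-\Pi_{n-t})\,\Pi_{n-t+1}\cdots\Pi_n\quad(0\le t\le n).
\]
The image of the first one is the common kernel of the $d_k$. We claim that, for fixed $t$, the images of $q_t$ in degrees $n\ge t$ form an acyclic subcomplex.

Let $S_t$ be the complex with terms $\tilde\Delta^n$ for $n\ge t$ and differential $d'=\sum_{j\le n-t}(-1)^jd_j$. It is a complex by the cubical identities. For each $0\le t'\le t$, the actions of $\Lambda_{n-t'}$ commute with $d'$, by \eqref{eq:qd} and self-distributivity. So $q_t$ is an idempotent chain map of $S_t$. Its image is killed by $d_j$ for $j>n-t$, so $d=d'$ on this image.

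For $z\in Q$, let $h_z$ be the transpose of inserting $z$ just before the last $t$ letters. It commutes with $d_j$ for $j<n-t$, and \eqref{eq:qd} gives
\[
h_zd'-d'h_z=(-1)^{n-t}(1-[z])\qquad\text{in degree }n,
\]
where $[z]$ acts through $\Lambda_{n-t}$. This action is therefore trivial on $H^*(S_t)$. Hence $1-\Pi_{n-t}$ and $q_t$ induce zero on $H^*(S_t)$, which proves the claim.

By \eqref{eq:sum}, the group $\Gamma$ normalizes each $\Lambda_k$, so it preserves the decomposition. Taking $\Gamma$-invariants is exact, because $|\Gamma|$ is invertible. Thus $\Delta^*$ is the direct sum of $E^*$ and an acyclic complex, and by part (1) so is $C^*$. Since $d=0$ on $E^*$, we obtain $Z^n=E^n\oplus B^n$.
\end{proof}

\section{Complete deformations and r-matrices}\label{sec:complete}

\subsection{Entropic deformations}

Expanding the braid relation for $cf$ and cancelling $c_1c_2c_1=c_2c_1c_2$ shows that it is equivalent to $Y(f)=0$, where
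\begin{equation}\label{eq:Y}
Y(f)=(d_0^+f)(d_1^-f)(d_2^+f)-(d_2^-f)(d_1^+f)(d_0^-f).
\end{equation}

\begin{lemma}\label{lem:closure}
Let $S$ be $\Delta$ or $E$. Then $S^n(\A)$ is an algebra, stable under conjugation by each $c_i$, and $S^{n+1}(\A)$ contains $S^n(\A)\otimes\I$ and $\I\otimes S^n(\A)$. For entropic $f$ we have
\[
(f\otimes\I)^J=f^J\otimes\I,\qquad(\I\otimes f)^J=\I\otimes f^J,\qquad(c_i^{-1}fc_i)^J=\tau_if^J\tau_i .
\]
\end{lemma}

\begin{proof}
We have $J(xz)=(J(x),\,\bar x\la z)$ and $J(zx)=(z,\,z\la J(x))$. So the equivalence relation $\approx$ is preserved by adding a common letter at either end. By Lemma \ref{lem:guitar} it is also preserved by $c_i^{\pm1}$. This settles the case of $\Delta$.

The set $E^n(\A)$ is an algebra because the $d_i^\pm$ are multiplicative. The first formula holds because $\bar x=\bar y$ on the support of $f$. The second holds because $f^J$ commutes with $\Gamma$. For the third, put $F=f^J$ and show only positions $i$ and $i+1$:
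\[
(c_Q^{-1}Fc_Q)[a,b;\,a',b']=F[b,a*b;\,b',a'*b']=F[b,a;\,b',a'] .
\]
In the last equality both sides vanish unless $b\equiv b'$, and in that case we use invariance under $\Inn(Q)^n$.

Finally, the conditions of Proposition \ref{prop:entropic} are preserved by adding an identity factor. They are also preserved by permuting factors, since charges are central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}(3)]
With $F=f^J$, the lemma gives $Y(f)^J=F_{23}F_{13}F_{12}-F_{12}F_{13}F_{23}$. If $\alpha$ is entropic, then $\alpha\otimes\alpha$ commutes with $c$ because $d_0\alpha=d_1\alpha=0$, and $(\alpha\otimes\alpha)^J=\alpha\otimes\alpha$ by the lemma.
\end{proof}

\subsection{From infinitesimal to complete deformations}

Parts (1) and (2) of Theorem \ref{thm:complete} follow from Theorem \ref{thm:cohomology} and the next lemma.

\begin{lemma}\label{lem:lifting}
Let $S$ be $\Delta$ or $E$. Suppose that $C^*(U)/S^*(U)$ has no cohomology in degrees $1$ and $2$ for each $U=\m^j/\m^{j+1}$, $j\ge1$. Then every deformation is equivalent to some $cf$ with $f\in S^2(\A)$, and every equivalence $\alpha$ between two such deformations lies in $S^1(\A)$.
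\end{lemma}

\begin{proof}
Membership in $S^n$ means that certain entries vanish and certain entries are equal. Hence elements of $S^n(U)$ lift to $S^n(\m^j)$, and $S^n(\A)$ is $\m$-adically closed. We will use the formula
\[
dv=c^{-1}(v\otimes\I+\I\otimes v)c-(v\otimes\I+\I\otimes v)\qquad(v\in C^1).
\]

Let $cf$ be a deformation with $f=e+u$, where $e\in S^2(\A)$ and $u$ has entries in $\m^j$. For $j=1$ we can take $e=\I$. Since $e\equiv\I\bmod\m$, formula \eqref{eq:Y} gives
\[
0=Y(f)\equiv Y(e)+du\pmod{\m^{j+1}} .
\]
By Lemma \ref{lem:closure}, $Y(e)\in S^3(\A)$. So $u$ defines a $2$-cocycle of $C^*(U)/S^*(U)$. By hypothesis, $u\equiv e'+dv\bmod\m^{j+1}$ with $e'\in S^2(\m^j)$ and $v\in C^1(\m^j)$. With $\alpha_j=\I+v$ we obtain
\[
(\alpha_j\otimes\alpha_j)^{-1}\,cf\,(\alpha_j\otimes\alpha_j)\equiv c\,(f-dv)\equiv c\,(e+e')\pmod{\m^{j+1}} .
\]
We continue inductively. The product $\alpha_1\alpha_2\cdots$ converges and gives the required equivalence.

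Now suppose that $(\alpha\otimes\alpha)\,cf_2=cf_1\,(\alpha\otimes\alpha)$ with $f_1,f_2\in S^2(\A)$. Write $\alpha=\beta+v$, where $\beta\in S^1(\A)$ and $v$ has entries in $\m^j$, starting from $\beta=\I$. Then
\[
dv\equiv f_1(\beta\otimes\beta)-c^{-1}(\beta\otimes\beta)\,cf_2\pmod{\m^{j+1}},
\]
and the right side lies in $S^2(\A)$. So $v$ defines a $1$-cocycle of $C^*(U)/S^*(U)$. This complex is zero in degree $0$, so the cocycle vanishes. Thus $\alpha$ lies in $S^1$ modulo $\m^{j+1}$. By induction and closedness, $\alpha\in S^1(\A)$.
\end{proof}

\subsection{Rigidity}\label{sub:rigid}

By \eqref{eq:qd}, the number $m$ of letters in $N$ is preserved by $\partial$. Hence $\Delta^*=\bigoplus_m\Delta_m^*$, where $\Delta^*_0$ is the diagonal complex.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $Q$ is faithful, then quasi-diagonal means diagonal. For diagonal $f$, the equation $Y(f)=0$ is the multiplicative cocycle condition, and diagonal equivalences act by coboundaries. By Theorem \ref{thm:complete}(1), the classes of deformations then form the group $H^2(X;1+\m)$. To prove the criterion, it remains to show that $c$ is not rigid if $Q$ is disconnected or not faithful.

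Since $\A$ is complete and $\m\neq0$, there exists $h\in\m\setminus\m^2$. If $cf$ is equivalent to a multiple of $c$, then $f-\I$ is cohomologous to a scalar in $C^2(\m/\m^2)$. This can be tested in each direct summand $\Delta^*_m$.

Suppose that $Q$ is disconnected. Then $H_2(X)$ has rank at least $2$, by Corollary \ref{cor:betti}. So there are a cycle $\xi$ on which the constant cocycles vanish and an integral diagonal cocycle $\phi$ with $\phi(\xi)=1$. The diagonal matrix $f=(1+h)^\phi$ defines a deformation. Its first-order term $h\phi$ does not vanish on $\xi$, so $c$ is not rigid.

Suppose that $Q$ is connected but not faithful. For $\zeta\in\chi(P)$, let $e_\zeta$ be the $0$--$1$ matrix on $Q$ supported on the pairs in $P$ of charge $\zeta$. By connectedness, every $a\in Q$ is the first entry of such a pair. Hence $\chi(P)$ is a subgroup of $\Lambda$. Also by connectedness, all non-empty fibres of $a\mapsto[a]$ have the same size $\nu$. Therefore $e_\zeta e_{\zeta'}=\nu\,e_{\zeta\zeta'}$, so these matrices commute, and
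\[
f^J=\I+h\sum_\zeta e_\zeta\otimes e_{\zeta^{-1}}
\]
is an r-matrix. The sum is the $0$--$1$ matrix of all neutral words in $P^2$, so $f$ is entropic by Proposition \ref{prop:entropic}. Thus $cf$ is a deformation. For $(a,b)\in N$ we have $f^J[a,b;\,b,a]=h$. The first-order term therefore has a non-zero component in $\Delta_2^2$. Since $\Delta_2^1=0$, this component is not a coboundary, and $c$ is not rigid.

Finally, let $Q$ be connected and faithful. Then $E^2$ consists of scalars, so $c$ is rigid if $|\Gamma|$ is invertible. If $X$ is a rack, then $a*a\equiv a$ forces $a*a=a$. Hence $(a,a)$ is a cycle on which the constant cocycle $1$ takes the value $1$. Moreover, $H_1(X)=\Z$ and $H_2(X)$ has rank $1$. So if $1+\m$ is torsion-free, then $H^2(X;1+\m)=\Hom(H_2(X),1+\m)$ consists of constant classes.
\end{proof}

\section{The modular case}\label{sec:modular}

In this section $X$ is finite.

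\subsection{A tensor decomposition}\label{sub:tensor}

For a right $G$-set $M$, the complex $R(M)$ has as its basis in degree $n$ the words $\mu z_1\cdots z_n$, with $\mu\in M$ and $z_i\in Q$. Its boundary is defined recursively by $\partial\mu=0$ and
\begin{equation}\label{eq:rec}
\partial(wz)=(\partial w)z+(-1)^{|w|}(w-w*z)\qquad(z\in Q).
\end{equation}
Here $|w|$ is the degree, and $*z$ acts on all letters of $w$. The same definition applies to $G$-modules $M$. Note that $G$ acts on $\Gamma$ through $\Lambda$. Let $L$ be $R(N)$ with the initial letter placed in degree $1$, again with boundary \eqref{eq:rec}.

Let $D_m$ be spanned by the words $g\,p_1\cdots p_n$, with $g\in\Gamma$ and $p_i\in P$, that have exactly $m$ letters in $N$. Its boundary is given by \eqref{eq:rec} together with $\partial(wp)=(\partial w)p$ for $p\in N$. By \eqref{eq:qd}, we have $\Delta_m^*(U)=\Hom_\Gamma(D_m^{\circ},U)$, where ${}^\circ$ denotes the neutral part.

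\begin{proposition}\label{prop:tensor}
There is a $\Gamma$-equivariant isomorphism of complexes $D_m\cong R(\Gamma)\otimes L^{\otimes m}$ that preserves the total charge. Consequently,
\[
\HYB^n(c;U)\cong\bigoplus_{m\ge0}H^n\Hom_\Gamma\bigl((R(\Gamma)\otimes L^{\otimes m})^\circ,\,U\bigr).
\]
\end{proposition}

\begin{proof}
We have $D_0=R(\Gamma)$, so it suffices to construct an isomorphism $\Psi\colon D_{m+1}\to D_m\otimes L$. On the target define
\[
(w\otimes l)*z=(w*z)\otimes(l*z),\qquad
(w\otimes l)\,z=w\otimes lz+(-1)^{|l|}\,wz\otimes(l*z).
\]
Self-distributivity gives $(vz)*y=(v*y)(z*y)$ for $v\in D_m\otimes L$. These operations also satisfy \eqref{eq:rec}. Indeed, for $v=w\otimes l$, applying \eqref{eq:rec} in each factor gives
\[
\partial(vz)-(\partial v)z=(-1)^{|v|}\bigl(w\otimes(l-l*z)+(w-w*z)\otimes(l*z)\bigr)=(-1)^{|v|}(v-v*z).
\]

Now define $\Psi(wp)=w\otimes p$ for $w\in D_m$ and $p\in N$, and $\Psi(vz)=\Psi(v)z$ for $z\in Q$. By induction on the number of letters after $p$, the map $\Psi$ commutes with each $*y$ and with $\partial$. It commutes with $\Gamma$ by \eqref{eq:sum}, and it preserves the charge. Finally, $\Psi(wl)$ is $w\otimes l$ plus terms with a shorter second factor, so $\Psi$ is bijective.
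\end{proof}

\subsection{The cohomology of racks}

From now on $X=Q$ is a rack. Then $\Gamma$ acts trivially on $Q$ from the left, all charges are trivial, and $R(\Gamma)/\Gamma=R(\pt)$. So $\Delta^*$ is dual to a complex $K$ with basis the words in $P$, and
\begin{equation}\label{eq:K}
K\cong\bigoplus_{m\ge0}R(\pt)\otimes L^{\otimes m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
The first formula follows from \eqref{eq:K} and the K\"unneth theorem.

For the second, view a quasi-diagonal $2$-cochain as a function $f$ on $P\times P$. By \eqref{eq:qd}, it is a cocycle if and only if, for all $p\in P$, $p'\in N$ and $y,z\in Q$,
\begin{gather*}
f(p,y)+f(p*y,z)=f(p,z)+f(p*z,y*z),\\
f(p*y,p')=f(p,p')=f(p*z,p'*z).
\end{gather*}
The second line says that $f|_{P\times N}$ factors through $P/G\times N/G$. The first says that $y\mapsto f(\cdot,y)$ extends to a $1$-cocycle of $G$ with values in $\Map(P,U)$. Coboundaries vanish on $P\times N$, and on $P\times Q$ they are the group coboundaries. By Shapiro's lemma, $H^1(G;\Map(P,U))=\bigoplus_{p\in P/G}\Hom(G_p,U)$.
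\end{proof}

The entropic cochains supported on $P\times Q$ form the group $\bigoplus_{p\in P/G}\Hom(G,U)$, which maps to the first summand by restriction. Now $G^{\mathrm{ab}}$ is free abelian on $Q/G$, and $G_p$ has finite index in $G$. Hence $\dim\Hom(G_p,\K)\ge\dim\Hom(G,\K)$, so $r_p^1$ is bijective as soon as it is surjective. We conclude that
\begin{equation}\label{eq:deg2}
Z^2=E^2+B^2\text{ over }\K\quad\Longleftrightarrow\quad\text{all }r_p^1\text{ are bijective}.
\end{equation}

\subsection{The exact hypothesis}\label{sub:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
All complexes are taken over $\K$. Call a chain map \emph{$j$-connected} if it is bijective on homology in degrees below $j$ and surjective in degree $j$.

Replacing each letter by its $G$-orbit defines chain maps $\pi_K$ on $K$ and $\pi_M$ on $R(M)$. Their targets are the analogous complexes for the trivial rack $Q/G$, and have zero differential. The transpose of $\pi_K$ is the inclusion $E^*\subset\Delta^*$. Part (1) therefore asks when $\pi_K$ is $(j+1)$-connected.

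\emph{Step 1: $\pi_K$ is $(j+1)$-connected if and only if $\pi_P$ is $j$-connected.}
The formulas defining $\Psi$ commute with passing to orbits. So \eqref{eq:K} identifies $\pi_K$ with $\bigoplus_m\pi_{\pt}\otimes\pi_N[1]^{\otimes m}$, where $[1]$ raises degrees by one. Since $\partial_1=0$ in $R(\pt)$, we also have
\begin{equation}\label{eq:shift}
\pi_{\pt}=\id_\K\oplus\pi_Q[1].
\end{equation}
Hence $\pi_P[1]=\pi_Q[1]\oplus\pi_N[1]$ is a direct summand of $\pi_K$. Conversely, if this summand is $(j+1)$-connected, then so is $\pi_K$, by the K\"unneth theorem.

\emph{Step 2: $\pi_P$ is $j$-connected if and only if $\epsilon\colon R(P)\to R(P/G)$ is $j$-connected.}
We have $R(P/G)=\K[P/G]\otimes R(\pt)$ and $\pi_P=(\id\otimes\pi_{\pt})\circ\epsilon$. If $\pi_P$ is $j$-connected, then $\pi_{\pt}$ is $(j+1)$-connected by \eqref{eq:shift}, so $\epsilon$ is $j$-connected.

Conversely, let $\epsilon$ be $j$-connected. If $\pi_{\pt}$ is $i$-connected for some $i\le j$, then so is $\pi_P$, and \eqref{eq:shift} shows that $\pi_{\pt}$ is $(i+1)$-connected. Induction from $i=0$ shows that $\pi_P$ is $j$-connected.

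\emph{Step 3: comparison with group homology.}
Let $W$ be the kernel of $\K[P]\to\K[P/G]$. Then $\epsilon$ is $j$-connected if and only if $H_n(R(W))=0$ for $n<j$. By Shapiro's lemma and duality, the condition on the $r_p^n$ holds if and only if $H_n(G;W)=0$ for $n<j$.

Now $R(W)=W\otimes_{\K G}R(G)$, where $R(G)$ is a complex of free left $\K G$-modules with $H_0=\K$. The left action on its homology is trivial. Indeed, for $y\in Q$, the map
\[
(g;z_1,\dots,z_n)\longmapsto(g;\,y*g,z_1,\dots,z_n)
\]
is a homotopy between the identity and left multiplication by $y$. So there is a first-quadrant spectral sequence
\[
H_s(G;W)\otimes H_t(R(G))\ \Longrightarrow\ H_{s+t}(R(W)).
\]
It shows that $H_*(G;W)$ and $H_*(R(W))$ have the same first non-zero degree, or both vanish. This proves (1).

For (2), take $j=2$ in (1). The long exact sequence shows that $C^*(\K)/E^*(\K)$ has no cohomology in degrees $1$ and $2$. The same holds for every $\K$-vector space of coefficients, so Lemma \ref{lem:lifting} applies.

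For (3), necessity follows from \eqref{eq:deg2} with $\A=\K[h]/(h^2)$. For sufficiency, by (2) it is enough to show that $H^2(G;\K)=0$. The complex $R(\pt)$ is the cellular chain complex of the rack space, whose fundamental group is $G$ \cite{FRS}. Hence $H^2(G;\K)$ embeds in $H^2(Q;\K)$. By the diagonal part of \eqref{eq:deg2} and connectedness, $H^2(Q;\K)$ consists of constant classes. These are detected by a cycle $(a,a)$. But this cycle comes from the subquandle $\{a\}$, whose structure group $\Z$ has no second homology. So every class from $H^2(G;\K)$ vanishes on it, and is zero.
\end{proof}

\section{Closing remarks and open questions}\label{sec:closing}

We first show that the two standing hypotheses are needed.

\begin{example}[Degenerate solutions]
Let $X=\{1,2,o\}$. Let $c$ transpose the pairs that contain exactly one $o$ and fix all other pairs. This is a bijective solution, but not a birack. Let $V$ be the span of $1$ and $2$ over $\Q[[h]]$, and let $\alpha=\I+h\xi$ with $\xi$ a non-scalar rational matrix on $V$. Modify $c$ by
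\[
v\otimes o\mapsto o\otimes\alpha v,\qquad o\otimes v\mapsto\alpha^{-1}v\otimes o\qquad(v\in V).
\]
The braid relation is immediate on each of the eight triple tensor products of $V$ and $o$. So this is a deformation.

Its first-order cocycle has the block $\xi$ from $V\otimes o$ to itself, and every coboundary has zero in this block. For a cochain $e$ with this block, the equation $d_0e=0$ reads $(e\otimes\I)c_2c_1=c_2c_1(\I\otimes e)$. Its component from $V\otimes V\otimes o$ to $V\otimes o\otimes V$ is $\xi\otimes\I=\I\otimes\xi$, which is false. So the deformation is not equivalent to an entropic one, even though $X$ is finite and the characteristic is zero.
\end{example}

\begin{example}[Infinite permutation groups]
Let $Q$ consist of the identity $e$ and all transpositions of $\mathbb N$, with conjugation as operation. This rack is faithful. Put $z_i=(2i\;\;2i{+}1)$. Let $v$ be the matrix with $v[e;z_i]=1$ for all $i$ and all other entries zero. It is not a cochain, since it violates the finiteness condition. Nevertheless
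\[
(dv)[x,w;\,y,z]=v[w;z]\bigl(\delta(x*w,y*z)-\delta(x,y)\bigr)-\delta(w,z)\bigl(v[x;y]-v[x*w;y*z]\bigr)
\]
is a cochain, because each element of $Q$ commutes with all but finitely many $z_i$. Hence $c(\I+h\,dv)$ is a deformation over $\K[h]/(h^2)$.

Suppose that $dv-dv'$ were diagonal for some cochain $v'$. Taking $w=e$, $z=z_i$ and $x=y*z_i\ne y$ gives $v'[e;z_i]=1$ for all $i$, which is impossible. So this deformation is not equivalent to a quasi-diagonal one. The reduction in \cite{E14} is stated for arbitrary racks. This example shows that some finiteness assumption is needed when cochains are endomorphisms of the free module.
\end{example}

\begin{question}
For a general finite rack, the condition in Theorem \ref{thm:criterion}(2) is sufficient for the classification of complete deformations, and the condition in \eqref{eq:deg2} is necessary. We have shown that they agree for connected quandles. What is the exact condition in general? Is there an analogue of Theorem \ref{thm:criterion} for biracks?
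\end{question}

\begin{question}
When $Q$ is not faithful and $|\Gamma|$ is not invertible, Theorem \ref{thm:complete}(1) reduces the deformation problem to the equation $Y(f)=0$ on quasi-diagonal matrices. Proposition \ref{prop:tensor} describes the groups containing its obstructions, but we have not solved this equation. Can the obstructions be expressed in terms of the tensor decomposition?
\end{question}

\end{document}
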